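\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Singularities without touchdown in three-dimensional MEMS]
{Singularities without touchdown in a three-dimensional free boundary problem modeling electrostatic MEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an elastic membrane which an electric field pulls towards a rigid plate. Its deflection solves a second-order parabolic equation, driven by the squared gradient of the harmonic potential in the three-dimensional gap. With bending stiffness, touchdown on the rigid plate is known to be the only finite time singularity. We show that this fails for membranes. For a circular membrane, at every voltage and every aspect ratio, there are smooth initial deflections for which the electric field blows up near the center in finite time while the membrane stays arbitrarily close to its initial position. Such deflections are dense among the radially symmetric ones. On convex domains we also prove that a singularity other than touchdown can only occur if the slope of the membrane reaches that of Taylor's cone.
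\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Main Results}
%%%%%%%%%%%%%%%%%%%%%%%

In its simplest form, an electrostatic microelectromechanical system (MEMS) consists of two conductors, a rigid ground plate and a flexible component suspended above it. A voltage difference draws the flexible part downwards, and the change of shape in turn modifies the electric field. If the attraction prevails, the two conductors meet. This event is called touchdown, and a basic question is whether it is the only way in which the model can break down.

We consider the case where the flexible part is a membrane, so that it resists stretching but not bending, and we neglect inertia. In dimensionless variables the ground plate is $D\times\{-1\}$ with $D\subset\R^2$, and the membrane is the graph of a function $u=u(t,x)>-1$ which solves
\begin{equation}\label{u}
\partial_t u-\Delta u=-\lambda\,|\nabla_\ve\psi(t,x,u(t,x))|^2\,,\qquad x\in D\,,\quad t>0\,,
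\end{equation}
together with
\begin{equation}\label{bcu}
u(t,\cdot)=0\ \text{ on }\partial D\,,\qquad u(0,\cdot)=u^0\,.
\end{equation}
Here $\nabla_\ve\psi:=(\ve\nabla_x\psi,\partial_z\psi)$, the number $\ve>0$ is the aspect ratio of the device, and $\lambda>0$ is proportional to the squared voltage. In the gap
$$
\Omega(u(t)):=\{(x,z)\in D\times\R\,:\,-1<z<u(t,x)\}
$$
the electrostatic potential $\psi$ is determined by
\begin{equation}\label{psi}
\ve^2\Delta_x\psi+\partial_z^2\psi=0\ \text{ in }\Omega(u(t))\,,\qquad \psi=\frac{1+z}{1+u}\ \text{ on }\partial\Omega(u(t))\,.
\end{equation}
The derivation can be found in \cite{EGG10,LW17,PB03}. Setting $\ve=0$ gives the \emph{small gap model} $\partial_tu-\Delta u=-\lambda(1+u)^{-2}$, whose solutions obviously continue as long as they stay away from $-1$.

For $\ve>0$ the source term depends nonlocally on $u$ and its gradient, and local existence theory leaves room for a second kind of singularity, the blowup of a norm of $u$ at a positive distance from the ground plate. This is the situation for the version of \eqref{u}-\eqref{psi} with one horizontal variable. It is locally well-posed \cite{ELW14} and has finite time singularities for large $\lambda$ \cite{ELW13,ELW14,LW18}, but the proofs do not tell which kind occurs. The expectation stated in \cite{LW18} is that only touchdown does. The three-dimensional problem was first treated by Lauren\c cot and Walker \cite{LW16}, with an additional bending term $\beta\Delta^2u$ in \eqref{u}. Their method needs $\beta>0$, see \cite[Remark~3.1]{LW16}. For $\beta>0$ touchdown is indeed the only finite time singularity, as shown in \cite{LW14} for beams, in \cite{LW20} for clamped plates, and in \cite{Nik} for hinged plates. The case $\beta=0$ is posed as an open problem in \cite[Remark~2.3]{LW20}.

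We show that for $\beta=0$ in three dimensions singularities without touchdown do occur, however small $\lambda$ and $\ve$ are. The mechanism is the amplification of the field at a sharp tip. For $m>0$ let $\nu(m)\in(0,1)$ be the degree of the positive homogeneous harmonic function in the complement of the cone
$$
\mathcal{C}_m:=\{(x,z)\in\R^2\times\R\,:\,z\ge m|x|\}
$$
which vanishes on $\partial\mathcal{C}_m$. The function $\nu$ decreases continuously and strictly from $1$ to $0$. On $\partial\mathcal{C}_m$ the electrostatic pressure is proportional to $|x|^{2\nu(m)-2}$ and the elastic force equals $m/|x|$. They can balance only for the slope $m_T$ given by
$$
\nu(m_T)=\tfrac12\,,\qquad\text{that is,}\qquad m_T\approx\cot 49.3^\circ\approx0.86\,.
$$
This is the cone found by Taylor \cite{Ta64} for conducting liquids. Its formation in fluids has been studied by asymptotic and numerical methods, see e.g. \cite{Zu01}. Rigorous work on related questions includes \cite{SVW16} on stationary singularities and \cite{HK24} on the Dirichlet-Neumann operator of a cone.

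From now on we assume that
\begin{equation}\label{D}
D\subset\R^2\text{ is a bounded convex domain with smooth boundary,}
\end{equation}
and we set $S:=\{v\in W_4^2(D)\,:\,v=0\text{ on }\partial D\,,\ v>-1\text{ in }D\}$. The first theorem provides the solutions and shows that Taylor's slope governs their continuation.

\begin{thm}[{\bf Well-Posedness and Taylor's Slope}]\label{A}
Suppose \eqref{D}. Let $\ve>0$, $\lambda>0$, and $u^0\in S$.
\begin{itemize}
\item[(i)] Problem \eqref{u}-\eqref{psi} has a unique maximal solution
$$
u\in C([0,T_m),S)\cap C^1([0,T_m),L_4(D))\,.
$$
The time $T_m$ is lower semicontinuous in $u^0\in S$, and $u$ depends continuously on $u^0$ in $C([0,T],C^1(\bar D))$ for $T<T_m$. If $D$ is a disc and $u^0$ is radial, then so is $u(t)$.
\item[(ii)] If $T_m<\infty$, then
$$
\liminf_{t\to T_m}\,\min_{\bar D}u(t)=-1\qquad\text{or}\qquad\limsup_{t\to T_m}\,\ve\|\nabla u(t)\|_{L_\infty(D)}\ge m_T\,.
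$$
\item[(iii)] For $m\in(0,m_T)$ and $\kappa\in(0,1/2)$ there is $\lambda_*=\lambda_*(m,\kappa,\ve,D)>0$ such that $T_m=\infty$ whenever $\lambda\le\lambda_*$, $\ve\|\nabla u^0\|_{L_\infty(D)}\le m$, and $u^0\ge-1+2\kappa$.
\end{itemize}
\end{thm}

Our main result is that the second alternative in (ii) occurs without the first. We write $B_r(x)$ for the open disc with center $x$ and radius $r$, and $B_r:=B_r(0)$.

\begin{thm}[{\bf Singularities without Touchdown}]\label{B}
Let $D=B_R$, $\ve>0$, and $\lambda>0$. Let $\bar u\in C_c^\infty(D)$ be radial with $\bar u>-1$, and let $\eta\in(0,R)$. There is a radial function $w^0\in C_c^\infty(B_\eta)$, $w^0\le0$, such that the solution to \eqref{u}-\eqref{psi} with $u^0=\bar u+w^0$ has the following properties.
\begin{itemize}
\item[(i)] It ceases to exist at a time $T_m<\eta$. As $t\to T_m$, $u(t)$ converges uniformly on $\bar D$ to a function with minimum greater than $-1$, and
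$$
\|u(t)-\bar u\|_{L_\infty(D)}+\|\nabla(u(t)-\bar u)\|_{L_2(D)}\le\eta\,,\qquad t\in[0,T_m)\,.
$$
\item[(ii)] On $[0,T_m)\times(D\setminus B_\eta)$ one has $|\nabla(u-\bar u)|\le\eta$, while
$$
\limsup_{t\to T_m}\,\sup_{x\in B_\eta}|\nabla_\ve\psi(t,x,u(t,x))|=\infty\,,\qquad \limsup_{t\to T_m}\,\ve\|\nabla u(t)\|_{L_\infty(B_\eta)}\ge m_T\,.
$$
\item[(iii)] For each $\theta\in[0,1)$ the solution starting from $\bar u+\theta w^0$ exists beyond the time $2T_m$. If $\bar u=0$ and $\lambda$ is below a positive bound depending only on $\ve$ and $R$, then these solutions are global.
\end{itemize}
\end{thm}

In particular, the initial values which lead to a singularity without touchdown are dense, for the norm of $H^1(D)\cap C(\bar D)$, among the radial elements of $S$. The choice $\bar u=0$ shows that they accumulate at the flat membrane. By (iii), at small voltages they are found on the boundary of the set of initial values with global solutions. None of this is visible in the small gap model or in the presence of bending.

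The functions $w^0$ which we construct are steep near the origin, and we make no claim about the solution starting from $u^0=0$. Nor do we determine the profile of the singularity: its slope reaches $m_T$, but we do not prove that it is a cone. The argument is three-dimensional and does not apply to the model with one horizontal variable.

The singular solution is a threshold solution, as in the theory of supercritical heat equations \cite{NST84,GV97,CDZ07}. Two facts are combined. First, a membrane carrying a suitable thin needle cannot remain both regular and close to $\bar u$ up to a given small time $T$. Second, a solution which does remain within distance $\kappa$ of $\bar u$ up to time $T$ in fact remains within distance $\kappa/2$. Scaling the needle down to zero, one therefore meets a solution which breaks down while it is close to $\bar u$. The difficulty lies in the second fact. The force on a disc of radius $r$ is only bounded by $C/|\log r|$, which just fails to control $u$ in $L_\infty$. We overcome this by bounding the slope of a radial membrane by the $L_2$-norm of its velocity, and by combining this bound with the convexity of the electrostatic energy in a hole-filling argument \cite{Wi71} in the time variable.

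The paper is organized as follows. Section~\ref{Sec2} deals with the potential and its energy for a given deflection, and Theorem~\ref{A} is proved in Section~\ref{Sec3}. The slope estimate, Proposition~\ref{P}, is the subject of Section~\ref{Sec4}. Section~\ref{Sec5} contains the proof of Theorem~\ref{B}.

%%%%%%%%%%%%%%%%%%%%%%%
\section{The Electrostatic Potential and its Energy}\label{Sec2}
%%%%%%%%%%%%%%%%%%%%%%%

Passing to the variables $t/\ve^2$ and $x/\ve$ replaces $(\ve,\lambda,D)$ by $(1,\lambda\ve^2,D/\ve)$ and $\ve\nabla u$ by $\nabla u$. We thus take $\ve=1$ for the rest of the paper. The symbol $\nabla$ is the gradient in all space variables, $\BB_r(P)$ is a ball in $\R^3$, and $\|\cdot\|_p$ is the norm of $L_p(D)$.

Let $\mathcal{L}$ be the set of Lipschitz functions $v>-1$ on $\bar D$ which vanish on $\partial D$. For $v\in\mathcal{L}$ let $\psi_v\in H^1(\Omega(v))\cap C(\overline{\Omega(v)})$ solve \eqref{psi} with $v$ in place of $u(t)$. On the cylinder $Z:=D\times(-1,\infty)$ we put $\Psi_v:=1-\psi_v$ in $\Omega(v)$ and $\Psi_v:=0$ elsewhere, so that $\Psi_v=\max\{-z,0\}$ on $\partial Z$. The electrostatic energy is
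$$
\E_e(v):=\int_Z|\nabla\Psi_v|^2\,\rd(x,z)\,.
$$
If in addition $v\in C^{1+\gamma}(\bar D)$ for some $\gamma>0$, as is the case for $v\in S$, then $\nabla\psi_v$ is continuous up to the graph of $v$ over the open set $D$, and we define
$$
g(v)(x):=|\nabla\psi_v(x,v(x))|^2\,,\qquad x\in D\,.
$$

\begin{lem}\label{L1}
Let $\gamma,\kappa\in(0,1)$. On the set of $v\in\mathcal{L}$ with $\|v\|_{C^{1+\gamma}(\bar D)}\le1/\kappa$ and $v\ge-1+\kappa$, the map $g$ is bounded and Lipschitz continuous from $C^{1+\gamma}(\bar D)$ to $L_4(D)$.
\end{lem}

\begin{proof}
As in \cite{LW16} we pass to $\Omega:=D\times(0,1)$ by setting $\phi_v(x,y):=\psi_v(x,(1+v(x))y-1)$. Then $g(v)=(1+|\nabla v|^2)(1+v)^{-2}|\partial_y\phi_v(\cdot,1)|^2$, $\phi_v=y$ on $\partial\Omega$, and
$$
\dv(A_v\nabla\phi_v)=0\,,\qquad A_v:=\begin{pmatrix}(1+v)\mathrm{I}&-y\nabla v\\ -y\nabla v^\top&(1+y^2|\nabla v|^2)/(1+v)\end{pmatrix}\,.
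$$
On the set considered, $A_v$ is uniformly elliptic, and $v\mapsto A_v\in C^\gamma(\bar\Omega)$ is bounded and Lipschitz continuous.

Let $w\in H_0^1(\Omega)$ solve $\dv(A_v\nabla w)=\dv F$ and fix $p\in(24,\infty)$. Since $\Omega$ is convex and $A_v$ is continuous, the global estimate of \cite{JLW10} gives $\|\nabla w\|_{L_p(\Omega)}\le C\|F\|_{L_p(\Omega)}$, where $C$ depends only on $p$, $\Omega$, the ellipticity constants, and the modulus of continuity of $A_v$. For $x\in D$ and $\rho\le d(x):=\min\{1,\dist(x,\partial D)\}$ write $|F|_\rho:=\sup|F|+\rho^\gamma[F]_\gamma$, both terms being taken over the half ball $\Omega\cap\BB_\rho((x,1))$. The boundary Schauder estimate \cite[Section~8.11]{GT} and Morrey's inequality give
$$
|\nabla w|_{\rho/2}\le C\big(\rho^{-3/p}\|\nabla w\|_{L_p(\Omega)}+|F|_\rho\big)\,.
$$
With $w=\phi_v-y$ and $F=-A_ve_3$ we find $\|\nabla\phi_v\|_{L_p(\Omega)}\le C$ and $|\nabla\phi_v|_{d(x)/2}\le Cd(x)^{-3/p}$. With $v=v_1$, $w=\phi_{v_1}-\phi_{v_2}$, and $F=(A_{v_2}-A_{v_1})\nabla\phi_{v_2}$ we then find
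$$
|\nabla(\phi_{v_1}-\phi_{v_2})(x,1)|\le Cd(x)^{-3/p}\|v_1-v_2\|_{C^{1+\gamma}(\bar D)}\,.
$$
The assertion follows because $d^{-6/p}\in L_4(D)$.
\end{proof}

We shall use the following bound on the total force \cite[Corollary~3.5]{LW20}:
\begin{equation}\label{total}
\|g(v)\|_1\le(4+2\kappa^{-2})|D|+4\|\nabla v\|_2^2\,,\qquad v\in S\,,\quad v\ge-1+\kappa\,.
\end{equation}
The next lemma collects some standard facts, the last one being Rellich's identity.

\begin{lem}\label{L2}
Let $v\in\mathcal{L}$. Then $0\le\Psi_v\le1$, $\Psi_v$ is subharmonic in $Z$, and $\partial_z\Psi_v<0$ in $\Omega(v)$. If $v\le\tilde v\in\mathcal{L}$, then
\begin{equation}\label{nest}
\E_e(v)-\E_e(\tilde v)=\int_Z|\nabla(\Psi_v-\Psi_{\tilde v})|^2\,.
\end{equation}
If $v\in S$ and $X$ is a Lipschitz vector field on $\overline{\Omega(v)}$ vanishing on $\partial Z$, then
\begin{equation}\label{rel}
\int_Dg(v)\,X(x,v(x))\cdot(-\nabla v,1)\,\rd x=\int_{\Omega(v)}\big(2\,\nabla\psi_v\cdot DX\,\nabla\psi_v-|\nabla\psi_v|^2\dv X\big)\,.
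\end{equation}
\end{lem}

\begin{proof}
The bounds follow from the maximum principle, and $\Psi_v$ is subharmonic since it is continuous, non-negative, and harmonic where it is positive. For $\sigma>0$ we have $\Psi_v(x,z+\sigma)\le\Psi_v(x,z)$ on $\partial\Omega(v)$, hence in $\Omega(v)$. The harmonic function $\partial_z\Psi_v$ is therefore non-positive, and it is negative because it is not identically zero. Identity \eqref{nest} holds because $\Psi_v-\Psi_{\tilde v}\in H_0^1(\Omega(\tilde v))$.

The tensor $2\nabla\psi_v\otimes\nabla\psi_v-|\nabla\psi_v|^2\mathrm{I}$ is divergence free, and it maps the normal $n$ of the graph to $g(v)n$. This gives \eqref{rel} if $X$ vanishes near $\partial Z$. The general case follows by cutting off $X$, as the gradients stay bounded and $g(v)\in L_1(D)$.
\end{proof}

That $-g$ is the derivative of $\E_e$ is known, see \cite{LW16b,LW20}. We also need that $\E_e$ is convex. The proof moves the level sets of the potential vertically, as in Steiner symmetrization \cite{PS51}.

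\begin{prop}\label{L3}
The functional $\E_e$ is convex on $\mathcal{L}$, and
\begin{equation}\label{sub}
\E_e(v+w)\ge\E_e(v)-\int_Dg(v)w\,\rd x\,,\qquad v\in S\,,\quad v+w\in\mathcal{L}\,.
\end{equation}
If moreover $W$ is Lipschitz on $\overline{\Omega(v)}$, vanishes on $\partial Z$, and satisfies $W(x,v(x))=w(x)$ and $|\partial_zW|\le1/2$, then
\begin{equation}\label{sup}
\E_e(v+w)\le\E_e(v)-\int_Dg(v)w\,\rd x+2\int_{\Omega(v)}|\partial_z\psi_v|^2|\nabla W|^2\,.
\end{equation}
\end{prop}

\begin{proof}
Let $v,v+w\in\mathcal{L}$ and $\psi:=\psi_v$. Consider $W\in C(\overline{\Omega(v)})$ with $W=0$ on $\partial Z$ and $W(x,v(x))=w(x)$, such that locally in $\Omega(v)$ the function $W$ is Lipschitz and $1+\partial_zW$ has a positive lower bound. Then $\Theta(x,z):=(x,z+W(x,z))$ is a homeomorphism from $\overline{\Omega(v)}$ onto $\overline{\Omega(v+w)}$, and $\psi\circ\Theta^{-1}$ has the boundary values of $\psi_{v+w}$. By Dirichlet's principle,
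$$
\E_e(v+w)\le I(W):=\int_{\Omega(v)}\frac{|(1+\partial_zW)\nabla_x\psi-\partial_z\psi\,\nabla_xW|^2+|\partial_z\psi|^2}{1+\partial_zW}\,.
$$
The integrand is convex in $\nabla W$. By Lemma~\ref{L2} the map $(x,z)\mapsto(x,\psi_v(x,z))$ is a homeomorphism onto $\bar D\times[0,1]$ and a diffeomorphism in the interior, and the same holds for $v+w$. Hence $\psi_{v+w}(x,z+W)=\psi_v(x,z)$ defines an admissible $W$, for which $I(W)=\E_e(v+w)$. For $\sigma\in[0,1]$ we obtain
$$
\E_e(v+\sigma w)\le I(\sigma W)\le(1-\sigma)\E_e(v)+\sigma\E_e(v+w)\,.
$$

The integrand of $I(W)$ can also be written as
$$
|\nabla\psi|^2-\big(2\,\partial_z\psi\,\nabla\psi\cdot\nabla W-|\nabla\psi|^2\partial_zW\big)+\frac{|\partial_z\psi|^2|\nabla W|^2}{1+\partial_zW}\,,
$$
so \eqref{sup} follows from \eqref{rel} with $X=We_3$. In particular, for small $\sigma>0$ the choice $W=-\sigma w(1+z)/(1+v)$ gives $\E_e(v-\sigma w)\le\E_e(v)+\sigma\int_Dg(v)w+O(\sigma^2)$. By convexity, $\E_e(v+w)-\E_e(v)\ge(\E_e(v)-\E_e(v-\sigma w))/\sigma$, and \eqref{sub} follows as $\sigma\to0$.
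\end{proof}

The non-negative measure $\Delta\Psi_v$ is the charge on the membrane. It is controlled by the force.

\begin{cor}\label{C1}
Let $v\in S$ and $v+\varphi\in\mathcal{L}$ with $\varphi\ge0$. If $\zeta$ is Lipschitz, has compact support in $Z$, and vanishes outside $\Omega(v+\varphi)$, then
$$
\Big(\int_Z\zeta\,\rd(\Delta\Psi_v)\Big)^2\le\int_Z|\nabla\zeta|^2\ \int_Dg(v)\varphi\,\rd x\,.
$$
\end{cor}

\begin{proof}
Since $\Psi_{v+\varphi}$ is harmonic in $\Omega(v+\varphi)$, the integral on the left equals $\int_Z\nabla\zeta\cdot\nabla(\Psi_{v+\varphi}-\Psi_v)$. Now use the Cauchy-Schwarz inequality, \eqref{nest}, and \eqref{sub}.
\end{proof}

Finally, we estimate the force near a point at which the membrane lies below a wide cone. We fix $m_0\in(0,m_T)$ so small that $\nu\big(m_0/\sqrt{1-m_0^2}\big)>3/4$.

\begin{lem}\label{L4}
Let $\kappa,r_0,L>0$ and $p\in\R^2$ with $|p|\le L$. Assume that
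$$
\text{either}\quad p=0\,,\ \ 0<m<m_T\,,\ \ \tfrac12<\nu<\nu(m)\,,\qquad\text{or}\quad m=m_0\,,\ \ \nu=\tfrac34\,.
$$
There are $\rho_0,C>0$, depending only on $\kappa,r_0,L,m,\nu$, and $D$, with the following property. Let $v\in S$ with $v\ge-1+\kappa$, $x_0\in\bar D$, and $0<\rho\le\rho_0$. If $B_{3\rho}(x_0)\subset D$ and
\begin{equation}\label{cone}
|v(x)-v(x_0)-p\cdot(x-x_0)|\le m|x-x_0|+L\rho\,,\qquad x\in\bar D\cap B_{r_0}(x_0)\,,
\end{equation}
then
\begin{equation}\label{morrey}
\int_{D\cap B_\rho(x_0)}g(v)\,\rd x\le C\rho^{2\nu}\,.
\end{equation}
If $B_{3\rho}(x_0)\not\subset D$, then \eqref{morrey} still holds, provided that \eqref{cone} is true without the term $L\rho$ at every point within distance $r_0$ of $\partial D$, with $p$ allowed to depend on the point.
\end{lem}

\begin{proof}
Let $P_1:=(x_0,v(x_0)+L\rho)$. By \eqref{cone} the set $P_1+\{z\ge p\cdot x+m|x|\}$ does not meet $G:=\Omega(v)\cap\BB_{r_0}(P_1)$. In the first case this set is $P_1+\mathcal{C}_m$. In the second case it contains the circular cone $P_1+\{Y\,:\,Y\cdot n\ge m_0|Y|\}$, where $n:=(-p,1)/\sqrt{1+|p|^2}$. In both cases we have a circular cone whose exponent exceeds $\nu$. The narrower coaxial cone with exponent $\nu$ provides a harmonic function $b$ in $G$ which is comparable to $|P-P_1|^\nu$ on $\bar G$.

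We claim that $\Psi_v\le C(b+\rho)$ on $\partial G$. On the graph $\Psi_v$ vanishes. On the sphere and on the ground plate, $\Psi_v\le1$ and $|P-P_1|\ge\min\{r_0,\kappa\}$. At a point $P=(x,z)$ with $x\in\partial D$ we have $v(x)=0$, so \eqref{cone} gives
$$
\Psi_v(P)=|z|\le|z-v(x_0)|+|v(x_0)|\le C(|P-P_1|+\rho)\,.
$$
The claim follows, and the inequality extends to $G$ by the maximum principle. Set $Q_k:=B_{k\rho}(x_0)\times\{|z-v(x_0)|<k(2L+m)\rho\}$. For small $\rho_0$ we have $Q_3\subset Z\cap\BB_{r_0}(P_1)$ and thus $\Psi_v\le C\rho^\nu$ in $Q_3$. The graph over $B_\rho(x_0)$ lies in $\bar Q_1$. We use \eqref{rel} with $X=We_3$, where $W\ge0$ is a cut-off between $Q_1$ and $Q_2$, and then Caccioppoli's inequality for the subharmonic function $\Psi_v$:
$$
\int_{B_\rho(x_0)}g(v)\le\frac C\rho\int_{Q_2}|\nabla\Psi_v|^2\le\frac C{\rho^3}\int_{Q_3}\Psi_v^2\le C\rho^{2\nu}\,.
$$

If $B_{3\rho}(x_0)\not\subset D$, then $D\cap B_\rho(x_0)$ lies within distance $4\rho\le r_0$ of $\partial D$. For $k\ge0$, its part at distance between $2^{1-k}\rho$ and $2^{2-k}\rho$ from $\partial D$ is covered by $C2^k$ discs of radius $2^{-k-1}\rho$ to which the first assertion applies. The resulting series converges since $2\nu>1$.
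\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{A}}\label{Sec3}
%%%%%%%%%%%%%%%%%%%%%%%

Problem \eqref{u}-\eqref{psi} is the equation
$$
\partial_tu=f(u):=\Delta u-\lambda g(u)\,.
$$
The Dirichlet Laplacian generates an analytic semigroup $e^{t\Delta}$ on $L_4(D)$, and the intermediate space $\{v\in W_4^{7/4}(D)\,:\,v=0\text{ on }\partial D\}$ embeds in $C^{5/4}(\bar D)$. By Lemma~\ref{L1}, $g$ is locally Lipschitz continuous from the open subset $\{v>-1\}$ of this space to $L_4(D)$. Part~(i) thus follows from the theory of semilinear parabolic equations \cite[Section~7.1]{Lu95}, the radial symmetry being a consequence of uniqueness. By the same theory, $T_m=\infty$ if $u$ stays away from $-1$ and $g(u)$ is bounded in $L_4(D)$ on $[0,T_m)$.

We need three properties of $e^{t\Delta}$. Its kernel $K$ satisfies \cite[Chapter~IV]{LSU}
\begin{equation}\label{kernel}
0\le K(t,x,y)\,,\qquad K(t,x,y)+\sqrt t\,|\nabla_xK(t,x,y)|\le Ct^{-1}e^{-c|x-y|^2/t}\,.
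\end{equation}
Its norm from $L_\infty(D)$ to $C^{1+\gamma}(\bar D)$ is at most $Ct^{-(1+\gamma)/2}e^{-ct}$ \cite[Chapter~3]{Lu95}. Lastly, if $v$ is Lipschitz and vanishes on $\partial D$, then
\begin{equation}\label{lip}
\|\nabla e^{t\Delta}v\|_\infty\le\|\nabla v\|_\infty\,.
\end{equation}
Indeed, $\dist(\cdot,\partial D)$ is concave, so that $|e^{t\Delta}v|\le\|\nabla v\|_\infty\dist(\cdot,\partial D)$, and \eqref{lip} follows by comparing $e^{t\Delta}v$ with its translates.

Suppose that \eqref{morrey} holds for all $x_0\in\bar D$ and all small $\rho$, with some $\nu\in(1/2,1)$. By covering, it then holds for all $\rho>0$, and the first two properties give
\begin{equation}\label{smooth}
\|e^{t\Delta}g(v)\|_\infty\le Ct^{\nu-1}\,,\qquad\|e^{t\Delta}g(v)\|_{C^{1+\gamma}(\bar D)}\le Ct^{\nu-(3+\gamma)/2}e^{-ct}\,.
\end{equation}
The last function is integrable over $(0,\infty)$ for $0<\gamma<2\nu-1$. Duhamel's formula and Lemma~\ref{L1} therefore yield the following criterion.

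\begin{lem}\label{L5}
Let $t_0<T_m$ and $\nu>1/2$. Assume that, uniformly for $t\in[t_0,T_m)$, the function $v=u(t)$ stays away from $-1$ and satisfies \eqref{morrey} for all $x_0\in\bar D$ and all small $\rho$. Then $T_m=\infty$.
\end{lem}

Part~(ii) follows from Lemma~\ref{L5} and Lemma~\ref{L4} with $p=0$. For part~(iii) fix $m_1\in(m,m_T)$. As long as $\|\nabla u\|_\infty\le m_1$ and $u\ge-1+\kappa$, Lemma~\ref{L4}, \eqref{lip}, and \eqref{smooth} give $\|\nabla u(t)\|_\infty\le m+C\lambda$ and $u(t)\ge-1+2\kappa-C\lambda$, with $C$ independent of $t$ and $\lambda$. For small $\lambda$ the two bounds thus persist on $[0,T_m)$, and $T_m=\infty$ by (ii). This proves Theorem~\ref{A}.

For later use we note that \eqref{sub}, applied at two different times, gives $\frac{\rd}{\rd t}\E_e(u)=-\int_Dg(u)\partial_tu$. The total energy $\E(v):=\frac12\|\nabla v\|_2^2-\lambda\E_e(v)$ therefore satisfies
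\begin{equation}\label{energy}
\E(u(t_1))-\E(u(t_2))=\int_{t_1}^{t_2}\|f(u(t))\|_2^2\,\rd t\,,\qquad0\le t_1\le t_2<T_m\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%
\section{A Slope Estimate for Radial Deflections}\label{Sec4}
%%%%%%%%%%%%%%%%%%%%%%%

From now on $D=B_R$, and radial functions are also regarded as functions of $s=|x|$. For radial $v\in S$ we set
$$
\Phi_v(s):=\lambda\int_0^sg(v)\,\sigma\,\rd\sigma\,,\qquad N(v):=\sup_{0<s\le R}\frac{\Phi_v(s)}s\,.
$$
Integrating $(sv')'=s(f(v)+\lambda g(v))$ gives
\begin{equation}\label{slope}
v'(s)=\frac{\Phi_v(s)}s+\frac1s\int_0^sf(v)\,\sigma\,\rd\sigma\,.
\end{equation}
By the Cauchy-Schwarz inequality the last term is at most $\|f(v)\|_2$ in modulus. Hence $\|\nabla v\|_\infty\le N(v)+\|f(v)\|_2$, and the next result bounds the slope of the membrane by its velocity.

\begin{prop}\label{P}
There is an absolute constant $C_*$ such that every radial $v\in S$ with $v\ge-1+\kappa$, $\kappa>0$, satisfies
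$$
N(v)\le C_*\Big(1+\|f(v)\|_2+\frac{\Phi_v(R)}{\min\{\kappa,R\}}\Big)\,.
$$
\end{prop}

If the estimate failed, the membrane would contain a long and narrow tube which is almost in equilibrium. The horizontal electrostatic force would have to keep this tube from contracting, and we show that it is too weak to do so.

\begin{proof}
In this proof $C$ denotes absolute constants. Let $\Lambda\ge e^{24}$ be a number to be chosen, put $N:=N(v)$, and assume that
\begin{equation}\label{large}
N\ge\Lambda^2\Big(1+\|f(v)\|_2+\frac{\Phi_v(R)}{\min\{\kappa,R\}}\Big)\,.
\end{equation}
It suffices to show that, for a suitable absolute $\Lambda$, this forces $N$ to be below an absolute constant.

Since $g(v)$ is bounded near the origin, $N=\Phi_v(r)/r$ for some $r\in(0,R]$, and $r\le\min\{\kappa,R\}/\Lambda^2$ by \eqref{large}. We replace $v$ by $v(r\,\cdot)/r$ and set $\Psi:=\sqrt{\lambda/r}\,\Psi_v(r\,\cdot)$. Let $g$ be the trace of $|\nabla\Psi|^2$ on the new graph, $f:=\Delta v-g$, and $\Phi(s):=\int_0^sg\,\sigma\,\rd\sigma$. The norm $\|f\|_2$ is unchanged, and \eqref{rel} and Corollary~\ref{C1} keep their form. Moreover,
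$$
\Phi(1)=N\,,\qquad\Phi(s)\le Ns\,,\qquad\|f\|_2\le N/\Lambda^2\,,
$$
and both the radius of the device and the gap are now at least $\Lambda^2$. From \eqref{slope} we get
\begin{equation}\label{geom}
|v'|\le2N\ \text{ everywhere}\,,\qquad v'(s)\ge\frac N{2s}\ \text{ for }1\le s\le\Lambda\,.
\end{equation}
The minimum of $v$ over $B_\Lambda$ is thus attained at a point $x_*$ with $|x_*|\le1$. After a vertical translation, $v(x_*)=0$. The function
$$
V(z):=\max_{|x|\le3}\Psi(x,z)\,,\qquad z\ge-2\,,
$$
is non-increasing by Lemma~\ref{L2}, and it vanishes for $z\ge6N$ by \eqref{geom}.

\medskip\noindent\emph{Step 1: Horizontal balance.} Let $\xi=1$ on $[0,1]$, $\xi(s)=2-s$ on $[1,2]$, and $\xi=0$ beyond. Multiplying $(sv')'=s(f+g)$ by $\xi sv'$ and using \eqref{geom}, we obtain the Pohozaev type relation
$$
\frac{N^2}8\le\frac12\int_1^2(sv')^2\,\rd s=\int_0^2\xi\,(f+g)\,v's^2\,\rd s\,.
$$
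The term with $f$ is at most $8N\|f\|_2\le N^2/16$. For the term with $g$ we use \eqref{rel} with $X=\xi(|x|)\chi(z)(x,0)$, where $\chi$ increases linearly from $0$ to $1$ on $[-1,0]$ and is constant on either side. Together with Caccioppoli's inequality this gives
\begin{equation}\label{horiz}
N^2\le C\int_{B_2\times(-1,\infty)}|\nabla\Psi|^2\le C\int_{-2}^{6N}V(z)^2\,\rd z\,.
\end{equation}

\medskip\noindent\emph{Step 2: The potential is bounded by the charge.} Let $q:=\Delta\Psi$ and $\ell(z):=\log(e+N/(z+1))$. We claim that
\begin{equation}\label{charge}
V(z-2)\le C\,\ell(z)\,q\big(\BB_8((0,z))\big)\,,\qquad z\ge0\,.
\end{equation}
In $\BB_8((0,z))$ write $\Psi=H-Gq$, where $H\ge0$ is harmonic and $Gq$ is the Green potential of $q$. By \eqref{geom}, $\Psi$ vanishes on the cylinder $B_a(x_*)\times[z+1,z+2]$ with $a:=\min\{1,(z+1)/(2N)\}$. This cylinder lies in $\BB_4((0,z))$, and the Newtonian potential of its uniform probability measure is at most $C\log(e/a)\le C\ell(z)$. Averaging the identity $H=Gq$ over the cylinder shows that the infimum of $H$ over $\BB_4((0,z))$ is at most $C\ell(z)q(\BB_8((0,z)))$. Since $\Psi\le H$ and $\bar B_3\times\{z-2\}\subset\BB_4((0,z))$, Harnack's inequality gives \eqref{charge}.

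\medskip\noindent\emph{Step 3: The charge is bounded by the vertical force.} For $0<h\le12N$ let $\varphi:=(h-v)_+$ in $B_\Lambda$ and $\varphi:=0$ elsewhere. By \eqref{geom}, $v(s)\ge(N/2)\log s$ on $[1,\Lambda]$. So $\varphi$ is Lipschitz and vanishes for $s\ge e^{24}$, and $\int g\varphi\le2\pi h\,\Phi(e^{24})\le CNh$. Corollary~\ref{C1} yields
\begin{equation}\label{lift}
\Big(\int\zeta\,\rd q\Big)^2\le CNh\int|\nabla\zeta|^2
\end{equation}
for every Lipschitz function $\zeta$ supported in $\bar B_\Lambda\times[-9,h]$.

We first take $h=9$ and a cut-off $\zeta$ between $\BB_8(0)$ and $\BB_9(0)$. With \eqref{charge} at $z=0$ this gives
\begin{equation}\label{V1}
V(z)^2\le V(-2)^2\le CN\log^2N\,,\qquad z\ge-2\,.
\end{equation}
Next let $\Lambda^2\le z\le6N$. We take $h=2z$ and $\zeta(x,y)=\zeta_1(|x|)\zeta_2(y)$, where
$$
\zeta_1(s):=\min\Big\{1,\frac{\log_+(\Lambda/s)}{\log(\Lambda/8)}\Big\}\,,
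$$
and $\zeta_2\ge0$ equals $1$ on $[z/4,3z/2]$, is supported in $[0,2z]$, and has slope at most $4/z$. Then
$$
\int|\nabla\zeta|^2\le\frac{Cz}{\log\Lambda}+\frac{C\Lambda^2}z\le\frac{Cz}{\log\Lambda}\,.
$$
On the other hand, we may integrate \eqref{charge} over the heights in $[z/2,z]$. As $V$ is non-increasing, we find $zV(z)\le C\ell(z)\int\zeta\,\rd q$. Thus \eqref{lift} gives
\begin{equation}\label{V2}
V(z)^2\le\frac{CN\,\ell(z)^2}{\log\Lambda}\,,\qquad\Lambda^2\le z\le6N\,.
\end{equation}

\medskip\noindent\emph{Step 4: Conclusion.} Since $\int_0^{6N}\ell^2\le CN$, it follows from \eqref{horiz}, \eqref{V1}, and \eqref{V2} that
$$
N^2\le C\Lambda^2N\log^2N+\frac{CN^2}{\log\Lambda}\,.
$$
We fix $\Lambda$ so large that the last term is at most $N^2/2$. Then $N$ is bounded by an absolute constant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{B}}\label{Sec5}
%%%%%%%%%%%%%%%%%%%%%%%

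Since $\eta$ can be decreased, the reduction to $\ve=1$ applies to Theorem~\ref{B} as well. We fix $\bar u$ and $\eta$ and put
$$
r_1:=\min\{\eta/2,R/4\}\,,\qquad\eta_0:=\min\{\eta,m_0/4\}\,,\qquad\bar g:=g(\bar u)\,,\qquad\bar f:=f(\bar u)\,.
$$
The gradient of $\psi_{\bar u}$ is bounded. Near the two edges of $\Omega(\bar u)$ this follows by odd reflection of $\psi_{\bar u}-1-z$ across the planes $z=0$ and $z=-1$. Let $0<\kappa\le\min(1+\bar u)/8$, and let $w$ be Lipschitz with $w=0$ on $\partial D$ and $\|w\|_\infty\le2\kappa$. Proposition~\ref{L3} with $W=w(x)\big(1-(\bar u(x)-z)/(4\kappa)\big)_+$ gives
\begin{equation}\label{breg}
0\le\E_e(\bar u+w)-\E_e(\bar u)+\int_D\bar gw\le C_1\big(\kappa\|\nabla w\|_2^2+\kappa^{-1}\|w\|_2^2\big)
\end{equation}
with $C_1$ independent of $\kappa$. We fix $\kappa$ such that in addition $\kappa\le\eta$ and $4\lambda C_1\kappa\le1$. In the remainder of the paper $C$ denotes constants which depend only on $\lambda,R,\bar u,\eta$, and $\kappa$. From \eqref{breg} we get
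\begin{equation}\label{expand}
\frac14\|\nabla w\|_2^2-C\|w\|_2^2\le\E(\bar u+w)-\E(\bar u)+\int_D\bar fw\le\frac12\|\nabla w\|_2^2\,.
\end{equation}

We introduce the sets
\begin{align*}
\U&:=\{v\in S\text{ radial}\,:\,\|v-\bar u\|_\infty\le\kappa\}\,,\qquad\U_1:=\{v\in\U\,:\,\|v-\bar u\|_{H^1}\le1\}\,,\\
\mathcal{W}_T&:=\{w^0\in C_c^\infty(B_{r_1/2})\text{ radial}\,:\,-\kappa/4\le w^0\le0\,,\ \|w^0\|_{H^1}\le T\}\,,\qquad T>0\,.
\end{align*}
Let $\mathcal{G}_T$ consist of those $w^0\in\mathcal{W}_T$ for which the solution $u$ starting from $\bar u+w^0$ exists on $[0,T]$ and stays in $\U$ on this interval. We write $w(t):=u(t)-\bar u$ and, for $a\in\{0,r_1\}$, use the seminorm
$$
[w]_a:=\sup\Big\{\frac{|w(x)-w(x_0)|}{|x-x_0|}\,:\,x,x_0\in\bar D\,,\ |x_0|\ge a\,,\ 0<|x-x_0|\le\frac{r_1}4\Big\}\,.
$$
Note that $[w]_0=\|\nabla w\|_\infty$ and that $|\nabla w|\le[w]_{r_1}$ outside $B_{r_1}$. Theorem~\ref{B} will follow from the next two propositions.

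\begin{prop}\label{P1}
If $T>0$ is small enough, then for every $w^0\in\mathcal{G}_T$
\begin{align}
&\|w(t)\|_\infty\le\kappa/2\,,\quad\|\nabla w(t)\|_2\le\eta/2\,,\quad[w(t)]_{r_1}\le\eta_0\,,&&t\in[0,T]\,,\label{a1}\\
&\|\nabla w(t)\|_\infty\le2\eta_0\,,&&t\in[T/2,T]\,.\label{a2}
\end{align}
Moreover, for $t\in(0,T/2]$, any integer $k\ge0$, and $\sigma=2^{-k}t$,
\begin{equation}\label{a3}
\|u(t)-e^{\sigma\Delta}u(t-\sigma)\|_\infty\le C(|\log T|+k)^{-1/2}\,.
\end{equation}
\end{prop}

\begin{prop}\label{P2}
If $T>0$ is small enough, then $\mathcal{G}_T\ne\mathcal{W}_T$.
\end{prop}

Both proofs rest on the following comparison of the energies of two deflections.

\begin{lem}\label{L6}
Let $v_1,v_2\in\U_1$ and $M\ge2$. Assume that $\|f(v_2)\|_2\le M$, and that $\|f(v_1)\|_2\le M$ or $\|\Delta v_1\|_2\le M$. Then
$$
\E(v_1)-\E(v_2)\le C\big(M\|v_1-v_2\|_2+(\log M)^{-2}\big)\,.
$$
\end{lem}

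\begin{proof}
Let $v\in\U_1$. By \eqref{total} we have $\Phi_v(R)\le C$, so Proposition~\ref{P} gives
\begin{equation}\label{N}
N(v)\le C(1+\|f(v)\|_2)\,.
\end{equation}
We also have
\begin{equation}\label{log}
\Phi_v(r)\le\frac C{\log(eR/r)}\,,\qquad0<r\le R\,.
\end{equation}
It suffices to check this for $r\le R/8$. Choose a Lipschitz function $0\le\varphi\le\kappa$ which equals $\kappa$ on $B_r$ and vanishes outside $B_{2r}$, and set
$$
\xi(x,z):=\min\Big\{1,\frac{\log(R/|x|)}{\log(R/(2r))}\Big\}\min\Big\{1,\frac{1+z}\kappa\Big\}\,.
$$
The function $\min\{\Psi_v,1-\xi\}$ vanishes above the graph of $v-\varphi$ and equals $\Psi_v$ on $\partial Z$. By \eqref{sub} and Dirichlet's principle,
$$
\int_Dg(v)\varphi\le\E_e(v-\varphi)-\E_e(v)\le\int_{\Omega(v)}|\nabla\xi|^2\le\frac C{\log(R/(2r))}\,,
$$
which proves \eqref{log}.

Suppose now that $\|f(v)\|_2\le M$. We use \eqref{N} for $r\le R/(M\log M)$ and \eqref{log} for larger $r$ to obtain
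$$
\int_0^Rr^{-1/2}\,\rd\Phi_v(r)=\frac{\Phi_v(R)}{\sqrt R}+\frac12\int_0^R\frac{\Phi_v(r)}{r^{3/2}}\,\rd r\le C\Big(\frac M{\log M}\Big)^{1/2}\,.
$$
The radial function $\omega:=v_1-v_2$ satisfies $\omega(r)^2\le2\int_r^R|\omega\omega'|\le\|\omega\|_2\|\nabla\omega\|_2/r$. Since $|\Delta v|\le|f(v)|+\lambda g(v)$, Young's inequality gives
\begin{align*}
\int_D|\Delta v||\omega|&\le M\|\omega\|_2+C\Big(\frac{M\|\omega\|_2\|\nabla\omega\|_2}{\log M}\Big)^{1/2}\\
&\le\frac14\|\nabla\omega\|_2^2+C\big(M\|\omega\|_2+(\log M)^{-2}\big)\,.
\end{align*}
This bound is trivially true if $\|\Delta v\|_2\le M$, so it holds for $v=v_1$ and $v=v_2$. As $\|\nabla\omega\|_2^2=\int_D(\Delta v_2-\Delta v_1)\omega$, we conclude that $\|\nabla\omega\|_2^2\le C(M\|\omega\|_2+(\log M)^{-2})$. Finally, \eqref{sub} at $v_2$ gives $\E(v_1)-\E(v_2)\le\frac12\|\nabla\omega\|_2^2-\int_Df(v_2)\omega$.
\end{proof}

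Next we estimate the dissipation $\mathcal{D}(t):=\int_0^t\|f(u)\|_2^2$.

\begin{lem}\label{L7}
There is $T_1>0$ such that, if a solution stays in $\U$ on $[0,t]$ with $t\le T_1$, and $\delta:=\|w(0)\|_{H^1}$, then
\begin{equation}\label{diss}
\mathcal{D}(t)+\|w(t)\|_{H^1}^2\le C(t+\delta^2)\,,\qquad\mathcal{D}(t)\le\int_0^t\!\!\int_D\bar ff(u)+C(t^2+\delta^2)\,.
\end{equation}
\end{lem}

\begin{proof}
We have $w(t)-w(0)=\int_0^tf(u)$, hence $\|w(t)\|_2^2\le2\delta^2+2t\mathcal{D}(t)$. By \eqref{energy} and \eqref{expand},
$$
\mathcal{D}(t)+\frac14\|\nabla w(t)\|_2^2\le\int_0^t\!\!\int_D\bar ff(u)+C\delta^2+Ct\mathcal{D}(t)\,.
$$
The double integral is at most $\mathcal{D}(t)/4+t\|\bar f\|_2^2$. For small $t$ this gives the first estimate, and inserting it in the last term gives the second.
\end{proof}

The last lemma will be used to propagate bounds on the slope.

\begin{lem}\label{L8}
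Let $a\in\{0,r_1\}$. If $v\in\U_1$ and $[v-\bar u]_a\le m_0/2$, then
\begin{equation}\label{m32}
\int_{D\cap B_\rho(x_0)}g(v)\le C\rho^{3/2}\,,\qquad a\le|x_0|\le R\,,\quad\rho>0\,.
\end{equation}
If a solution satisfies these two assumptions throughout $[t_*,t]\subset[0,1]$, then
\begin{equation}\label{prop}
[w(t)]_a\le[e^{(t-t_*)\Delta}w(t_*)]_a+C(t-t_*)^{1/4}\,.
\end{equation}
\end{lem}

\begin{proof}
Let $r_0:=\min\{r_1/4,m_0/(1+\|D^2\bar u\|_\infty)\}$. For $|x_0|\ge a$, condition \eqref{cone} holds with $p=\nabla\bar u(x_0)$ and $m=m_0$, and without the term $L\rho$. So \eqref{m32} follows from Lemma~\ref{L4} for small $\rho$, and from \eqref{total} otherwise.

Let $|x_0|\ge a$, $0<d\le r_1/4$, and $y\in\bar D$ with $|y-x_0|\le d$. Then
$$
\int_{D\cap B_\rho(y)}g(v)\le C\rho(\rho+d)^{1/2}\,,\qquad\rho>0\,.
$$
This is immediate from \eqref{m32} if $a=0$ or $\rho\ge d$. In the remaining case $|y|\ge3d$, so $B_{3d}(x_0)$ contains at least $d/(C\rho)$ disjoint copies of $B_\rho(y)$ rotated about the origin, and we use that $g(v)$ is radial. By \eqref{kernel} the function $h_\tau:=e^{\tau\Delta}g(v)$ therefore satisfies
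$$
|h_\tau(y)|+\sqrt\tau\,|\nabla h_\tau(y)|\le C\tau^{-1/2}(\sqrt\tau+d)^{1/2}\,.
$$
For $|x-x_0|=d$ we obtain $|h_\tau(x)-h_\tau(x_0)|\le Cd\,\tau^{-3/4}$, from the bound on $h_\tau$ if $\tau\le d^2$ and from that on $\nabla h_\tau$ otherwise. Thus $[h_\tau]_a\le C\tau^{-3/4}$. Since $\|e^{\tau\Delta}\bar u-\bar u\|_{C^1(\bar D)}\le C\tau$, Duhamel's formula gives \eqref{prop}.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{P1}}]
We write $o(1)$ for quantities which tend to zero as $T\to0$, uniformly in $w^0\in\mathcal{G}_T$ and $t\in[0,T]$. By Lemma~\ref{L7},
\begin{equation}\label{small}
\mathcal{D}(T)+\|w(t)\|_{H^1}^2\le CT\,,\qquad t\in[0,T]\,.
\end{equation}
For small $T$ this gives $u(t)\in\U_1$ and the second bound in \eqref{a1}.

\medskip\noindent\emph{Step 1: Proof of \eqref{a3}.} Here it is essential that the solution exists beyond the time considered. Fix $t\in(0,T/2]$ and put
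$$
e(\tau):=\int_{t-\tau}^{t+\tau}\|f(u)\|_2^2\,,\qquad0<\tau\le t\,.
$$
For $\tau\le t/2$ choose $t_-\in[t-2\tau,t-\tau]$ and $t_+\in[t+\tau,t+2\tau]$ with $\tau\|f(u(t_\pm))\|_2^2\le e(2\tau)-e(\tau)$. Set
$$
M^2:=\frac{e(2\tau)-e(\tau)}\tau+\tau^{-1/2}\,,\qquad\tilde e:=\int_{t_-}^{t_+}\|f(u)\|_2^2\ge e(\tau)\,.
$$
Since $\|u(t_+)-u(t_-)\|_2^2\le4\tau\tilde e$, Lemma~\ref{L6} and \eqref{energy} give $\tilde e\le C(M\sqrt{\tau\tilde e}+|\log\tau|^{-2})$. By Young's inequality, $e(\tau)\le C(e(2\tau)-e(\tau)+|\log\tau|^{-2})$. With $\vartheta:=C/(C+1)<1$ this implies
$$
e(\tau)\le\vartheta\,e(2\tau)+|\log\tau|^{-2}\,.
$$
Let $e_j:=e(2^{-j}t)$ and $l:=|\log T|$. We iterate and use $e_0\le CT$ and $(l+j)/(l+i)\le1+j-i$ for $i\le j$:
$$
e_j\le CT\vartheta^j+C\sum_{i=1}^j\frac{\vartheta^{j-i}}{(l+i)^2}\le\frac C{(l+j)^2}\,.
$$
For $J\ge l$, the Cauchy-Schwarz inequality now shows that the sum of $(e_j-e_{j+1})^{1/2}$ over the indices with $J\le l+j<2J$ is at most $CJ^{-1/2}$. Summing over $J=2^i(l+k)$, $i\ge0$, we get for $\sigma=2^{-k}t$
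\begin{equation}\label{dini}
\int_{t-\sigma}^t\frac{\|f(u(s))\|_2}{\sqrt{t-s}}\,\rd s\le\sum_{j\ge k}(e_j-e_{j+1})^{1/2}\le C(l+k)^{-1/2}\,.
\end{equation}

For radial $v\in S$ we have $\lambda\int_{D\cap B_\rho(x)}g(v)\le CN(v)\rho$ for all $x$ and $\rho$. This is clear if $|x|\le2\rho$. Otherwise $B_\rho(x)$ lies in a sector of $B_{2|x|}$ with opening $C\rho/|x|$. By \eqref{kernel} and \eqref{N},
$$
\|e^{\tau\Delta}g(u(s))\|_\infty\le C\tau^{-1/2}\big(1+\|f(u(s))\|_2\big)\,,
$$
and \eqref{a3} follows from Duhamel's formula and \eqref{dini}.

\medskip\noindent\emph{Step 2: The slope outside $B_{r_1}$.} As $w^0$ is supported in $B_{r_1/2}$, we have $[w^0]_{r_1}=0$, and $[e^{t\Delta}w^0]_{r_1}=o(1)$ by \eqref{kernel}. The function $t\mapsto[w(t)]_{r_1}$ is continuous, and by \eqref{prop} it is $o(1)$ as long as it does not exceed $m_0/2$. This gives the third bound in \eqref{a1}.

\medskip\noindent\emph{Step 3: A time at which $w$ is flat everywhere.} Fix $\varphi\in C_c^\infty(D)$ and let $\sigma=\pm\sqrt T$. For small $T$, \eqref{sub}, \eqref{breg}, and \eqref{small} give
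$$
\sigma\int_D(g(u)-\bar g)\varphi\le\E_e(u-\sigma\varphi)-\E_e(u)-\sigma\int_D\bar g\varphi\le C\|w-\sigma\varphi\|_{H^1}^2\le C_\varphi T\,.
$$
Consequently,
\begin{equation}\label{weak}
\int_D(g(u(t))-\bar g)\varphi=o(1)\qquad\text{and}\qquad\int_D(f(u(t))-\bar f)\varphi=o(1)\,.
\end{equation}
The mean $F:=T^{-1}\int_0^Tf(u)$ is bounded in $L_2(D)$ by \eqref{small}, so $\int_D\bar f(\bar f-F)=o(1)$ by density. The second estimate in \eqref{diss} then gives
$$
\frac1T\int_0^T\|f(u)-\bar f\|_2^2\le\int_D\bar f(\bar f-F)+CT=o(1)\,.
$$
We can thus pick $t_1\in[T/4,T/2]$ such that $v:=u(t_1)$ satisfies $\|f(v)-\bar f\|_2=o(1)$. We claim that $\omega:=w(t_1)$ satisfies $\|\nabla\omega\|_\infty\le\eta_0$ for small $T$.

By \eqref{N} and \eqref{slope} we have $\|\nabla\omega\|_\infty\le C$ and
\begin{equation}\label{om}
|\omega'(s)|\le\frac{|\Phi_v(s)-\Phi_{\bar u}(s)|}s+o(1)\,.
\end{equation}
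Moreover, $\Phi_v-\Phi_{\bar u}=o(1)$ uniformly on $[0,r_1]$, by \eqref{weak} and because $g(v)\ge0$ and $\bar g$ is bounded. Suppose that the claim fails. By Step~2 there is then a largest $\rho\in(0,r_1]$ with $|\omega'(\rho)|\ge\eta_0$, and \eqref{om} shows that $\rho=o(1)$. By the choice of $\rho$,
$$
|\omega(x)-\omega(0)|\le\eta_0|x|+C\rho\,,\qquad|x|\le r_1\,.
$$
So Lemma~\ref{L4} applies with $x_0=0$, $p=0$, $m=m_0$, and $r_0$ as in the proof of Lemma~\ref{L8}. It gives $\Phi_v(\rho)\le C\rho^{3/2}$. Since $\Phi_{\bar u}(\rho)\le C\rho^2$, we infer from \eqref{om} that $\eta_0\le o(1)$, which is false for small $T$. The claim is proved.

\medskip\noindent\emph{Step 4: Conclusion.} We apply \eqref{prop} with $a=0$ and $t_*=t_1$. In view of \eqref{lip} and Step~3, $\|\nabla w(t)\|_\infty\le\eta_0+CT^{1/4}<2\eta_0$ as long as $\|\nabla w\|_\infty\le m_0/2$ on $[t_1,t]$. By continuity this holds on all of $[t_1,T]$, which gives \eqref{a2}. From \eqref{m32} and \eqref{smooth} we then get $\|u(t)-e^{(t-t_1)\Delta}u(t_1)\|_\infty\le CT^{3/4}$ on $[t_1,T]$. Together with \eqref{a3} for $k=0$, this shows that $\|u(t)-e^{t\Delta}u(0)\|_\infty=o(1)$ on $[0,T]$. Hence $\|w(t)\|_\infty\le\kappa/4+o(1)$, which completes the proof of \eqref{a1}.
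\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{P2}}]
We attach a thin needle to $\bar u$ and prolong it by a much thinner one. The prolongation lowers the energy by more than Lemma~\ref{L6} permits.

Fix a non-decreasing $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, and $\chi'\le2$. With $\varrho:=r_1/4$ and a large integer $n$, set
$$
a_n(x):=\chi\Big(\frac1n\log\frac\varrho{|x|}\Big)\,,\qquad b_n(x):=\chi\Big(\frac1n\log\frac\varrho{|x|}-1\Big)\,.
$$
These functions are smooth and satisfy $\nabla a_n\cdot\nabla b_n=0$ as well as
\begin{equation}\label{ab}
\|\nabla a_n\|_2^2=\|\nabla b_n\|_2^2\le\frac{8\pi}n\,,\qquad\|\Delta a_n\|_2\le\frac{Ce^n}{n^2}\,,\qquad\|b_n\|_2\le\frac{Ce^{-n}}n\,.
\end{equation}
Let $h_1:=\kappa/8$, $z_1:=\bar u(0)-h_1$, and $c_0:=\Psi_{\bar u}(0,z_1)/2>0$. We put $h_2:=\min\{h_1,\lambda c_0^2/(8\pi)\}$ and
$$
v_n:=\bar u-h_1a_n\,,\qquad u_n^0:=v_n-h_2b_n\,.
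$$
Then $\|u_n^0-\bar u\|_{H^1}^2\le C/n$, so for large $n$ we have $u_n^0-\bar u\in\mathcal{W}_T$ and $v_n\in\U_1$.

By \eqref{nest} and \eqref{breg}, $\Psi_{v_n}\to\Psi_{\bar u}$ in $H^1(Z)$. All these functions are harmonic in $\{-1<z<\bar u(x)-h_1\}$, so the convergence is locally uniform there. Let $I:=[z_1-3h_2/4,z_1-h_2/4]$. For large $n$ we then have $\Psi_{v_n}\ge c_0$ and $\Psi_{u_n^0}=0$ on $B_{\varrho e^{-2n}}\times I$. The difference $\Psi_{v_n}-\Psi_{u_n^0}$ vanishes for $|x|=R$. Using \eqref{nest} and the capacity of an annulus in each horizontal plane, we find for large $n$
$$
\E_e(u_n^0)-\E_e(v_n)\ge\frac{h_2}2\,\frac{2\pi c_0^2}{2n+\log(R/\varrho)}\ge\frac{c_0^2h_2}n\,.
$$
By \eqref{ab}, the elastic energy of $u_n^0$ exceeds that of $v_n$ by at most $4\pi h_2^2/n+Ce^{-n}$. For large $n$ the choice of $h_2$ thus gives
\begin{equation}\label{gain}
\E(v_n)-\E(u_n^0)\ge\frac{\lambda c_0^2h_2}{4n}\,.
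\end{equation}

Let $T\le T_1$ and assume that $u_n^0-\bar u\in\mathcal{G}_T$ for all large $n$. Denote the corresponding solution by $u_n$. By \eqref{diss}, its dissipation up to the time $ne^{-2n}$ is at most $C/n$. Since the integral of $1/t$ over $[e^{-2n},ne^{-2n}]$ is $\log n$, this interval contains a time $t_n$ with
$$
\|f(u_n(t_n))\|_2\le M_n:=\frac C{\sqrt{t_n\,n\log n}}\,,
$$
where we may assume $C\ge1$. Then $M_n\ge e^n/(n\sqrt{\log n})$, so that $\|\Delta v_n\|_2\le M_n$ and $\log M_n\ge n/2$ for large $n$. Furthermore, $u_n(t_n)\in\U_1$ by \eqref{diss}, and
$$
\|v_n-u_n(t_n)\|_2\le h_2\|b_n\|_2+\sqrt{t_n\mathcal{D}(t_n)}\le C\sqrt{t_n/n}\,.
$$
Now \eqref{energy} and Lemma~\ref{L6} give
$$
\E(v_n)-\E(u_n^0)\le\E(v_n)-\E(u_n(t_n))\le\frac C{n\sqrt{\log n}}+\frac C{n^2}\,.
$$
This contradicts \eqref{gain} for large $n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{B}}]
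Fix $T<\eta$ so small that Propositions~\ref{P1} and~\ref{P2} apply and that $0\in\mathcal{G}_T$. Choose $w^1\in\mathcal{W}_T\setminus\mathcal{G}_T$, and note that $\theta w^1\in\mathcal{W}_T$ for $\theta\in[0,1]$. The set of $\theta\in[0,1]$ with $\theta w^1\in\mathcal{G}_T$ contains $0$ but not $1$. It is open in $[0,1]$, by the first bound in \eqref{a1} and Theorem~\ref{A}~(i). Its complement therefore has a least element $\theta_*>0$. We set $w^0:=\theta_*w^1$ and let $u$ be the solution starting from $\bar u+w^0$.

By continuous dependence, $u$ satisfies \eqref{a1}-\eqref{a3} and $u(t)\in\U_1$ for those times $t\le T$ which lie below $T_m$. As $w^0\notin\mathcal{G}_T$, it follows that $T_m\le T$. In fact $T_m\le T/2$, for otherwise \eqref{a2}, \eqref{m32}, and Lemma~\ref{L5} would give $T_m=\infty$. For fixed $k$ and $\sigma=2^{-k}t$, the function $e^{\sigma\Delta}u(t-\sigma)$ converges uniformly as $t\to T_m$. Since $k$ is arbitrary, \eqref{a3} shows that so does $u(t)$. The limit is at least $\bar u-\kappa/2>-1$. With \eqref{a1} this proves (i) and the first assertion of (ii).

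By \eqref{a1} and \eqref{m32}, estimate \eqref{morrey} holds with $\nu=3/4$ for $|x_0|\ge r_1$, uniformly on $[0,T_m)$. Suppose that, for $t$ near $T_m$, either $g(u(t))$ is uniformly bounded in $B_{2r_1}$ or $|\nabla u(t)|\le m<m_T$ in $B_{2r_1}$. Then \eqref{morrey} also holds for $|x_0|\le r_1$ and small $\rho$, with some $\nu>1/2$. This is obvious in the first case and follows from Lemma~\ref{L4} in the second. Lemma~\ref{L5} would again give $T_m=\infty$. Since $B_{2r_1}\subset B_\eta$, (ii) is proved.

Finally, let $\theta\in[0,1)$. Then $\theta w^0\in\mathcal{G}_T$, so the corresponding solution exists beyond $T\ge2T_m$. If $\bar u=0$, then at time $T$ this solution is at least $-1/2$ and has slope at most $m_0/2$, by \eqref{a1} and \eqref{a2}. Theorem~\ref{A}~(iii) with $m=m_0/2$ and $\kappa=1/4$ shows that it is global for $\lambda\le\lambda_*$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
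\end{document}
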